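\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,bm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\U}{\mathbb U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

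\title[Degree and height modulo $p$ of hypergeometric series]{The degree and the height modulo $p$ of generalized hypergeometric series ${}_nF_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a series ${}_nF_{n-1}$ with rational parameters in $(0,1]$ of common denominator $d$, and let $p$ be a prime at which $f$ is integral. Vargas-Montoya bounded the degree and the height of $f\bmod p$ by quantities of order $p^{2^n\varphi(d)}$, and the bound for the degree was later lowered to $p^{n\varphi(d)}$. We determine the true values, in terms of three integers $l,t,\kappa$ that are read off the parameters and the class of $p$ modulo $d$. For $p>d$ the degree is at most $p^{lt}-1$ and the height is at most $(t+1)p^{lt+\kappa}$. If $t<n$, if the parameters have no symmetry and if $p$ is large, the Galois group is $\GL_t(\F_{p^l})$ and the degree is exactly $p^{lt}-1$. We also find the exact degree when $t=n$ and, apart from two special families, for symmetric parameters. In all cases the quotient of the height by the degree has order $p^\kappa$. For ${}_2F_1(\alpha_1,\alpha_2;1;z)$ and large $p$, the Galois group is the one predicted by Caruso, F\"urnsinn and Vargas-Montoya.
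\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\geq2$ and two tuples $\bm\alpha,\bm\beta\in(\Q\cap(0,1])^n$ with $\beta_n=1$ and $\alpha_i\neq\beta_j$ for all $i,j$. Let $d$ be the least common denominator of their entries. With $\delta=z\frac{d}{dz}$, the series
\[
f(z)={}_nF_{n-1}(\bm\alpha,\bm\beta;z)=\sum_{m\geq0}\frac{(\alpha_1)_m\cdots(\alpha_n)_m}{(\beta_1)_m\cdots(\beta_n)_m}z^m
\]
is annihilated by the operator $\prod_i(\delta+\beta_i-1)-z\prod_i(\delta+\alpha_i)$. Throughout the paper, $p>d$ is a prime such that $f\in\Z_{(p)}[[z]]$. The reduction of $f$ modulo $p$ is then algebraic over $\F_p(z)$.

\begin{defi}
Let $P\in\F_p[z,Y]$ be irreducible with $P(z,f\bmod p)=0$. The \emph{degree} $\deg_pf$ is the degree of $P$ in $Y$, and the \emph{height} $\hgt_pf$ is its degree in $z$.
\end{defi}

Vargas-Montoya proved that $\deg_pf\leq p^{n^2\varphi(d)}$ in \cite{VM21}. The main theorem of \cite{VM22} gives, for $p>2d$, an annihilating polynomial of degree at most $p^{2^n\varphi(d)}$ and height at most $5^n(n+1)!\,p^{2^n\varphi(d)}$. Caruso, F\"urnsinn and Vargas-Montoya \cite[Theorem 1.1]{CFV} then obtained $\deg_pf\leq q^n$, with $q\leq p^{\varphi(d)}$ as defined below, and embedded the Galois group in $\GL_n(\F_q)$. They also observed that $n$ can often be lowered. For $n=2$ and $\bm\beta=(1,1)$ they gave a candidate for the Galois group, proved that it is an upper bound, and proved equality when $d$ divides $24$ \cite[Theorem 1.2]{CFV}. Algorithms for arbitrary parameters and primes are given in \cite{CF}, and upper bounds for diagonals in \cite{ABC}.

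The general results just quoted are upper bounds. The purpose of this work is to find the exact degree and the exact order of magnitude of the height.

\subsection{Main result}

For $\gamma\in(0,1]\cap\frac1d\Z$ and $k\geq0$, let $\gamma^{(k)}$ be the element of the same set with $p^k\gamma^{(k)}-\gamma\in\Z$. This is the $k$-th iterate of Dwork's map. We regard $\cP_k=(\bm\alpha^{(k)},\bm\beta^{(k)})$ as a pair of multisets in $\Q/\Z$. Let $l$ be the least period of the sequence $(\cP_k)$, and put $q=p^l$. Following Christol \cite{Chr}, consider the $1$-periodic function defined on $[0,1)$ by
\[
\xi_k(x)=\#\{i:\alpha_i^{(k)}\leq x\}-\#\{j:\beta_j^{(k)}\leq x\}.
\]
The integrality of $f$ forces $\xi_k\geq0$ (Lemma~\ref{lem:frob}). Let $t_k$ be the number of maximal intervals of $[0,1)$ on which $\xi_k$ vanishes, and put
\[
t=\min_kt_k,\qquad\kappa=\min\{k\geq0:t_k=t\}.
\]
We have $1\leq t\leq n$, and $t=n$ exactly when $\bm\alpha^{(k)}$ and $\bm\beta^{(k)}$ interlace for every $k$.

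\begin{theo}\label{th:upper}
We have $\deg_pf\leq q^t-1$ and $\hgt_pf\leq(t+1)p^\kappa q^t$.
\end{theo}

To state the exact values we must record the symmetries of the parameters. A \emph{translate} of $\cP_k$ is obtained by adding the same element of $\Q/\Z$ to all $2n$ entries. Let $e$ be the number of translations that fix $\cP_0$; it divides $n$ and $t$. The classes $k\bmod l$ for which $\cP_k$ is a translate of $\cP_0$ form a subgroup of $\Z/l\Z$, whose order we call $r$. Put
\[
l_0=l/r,\qquad q_0=p^{l_0},\qquad\tau=t/e,\qquad\mathcal D=\prod_{i=0}^{r-1}\bigl(q_0^{\tau}-q_0^{i}\bigr)^e.
\]
Usually $e=r=1$, and then $\mathcal D=q^t-1$. We call the parameters \emph{exceptional} in the following two cases:
\begin{itemize}
\item[(O)] $n=2t+e$, and $-\cP_0$ is a translate of $\cP_0$;
\item[(U)] $n=2t$, and $-\cP_0$ is a translate of some $\cP_k$ but not of $\cP_0$.
\end{itemize}
In case (U) the integer $l_0$ is even and $k\equiv l_0/2\bmod l_0$.

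\begin{theo}\label{th:main}
There are constants $p_0,c_1,c_2>0$, depending only on $\bm\alpha$ and $\bm\beta$, with the following property. If $p\geq p_0$ and $t<n$, then $r\leq\tau$ and the following assertions hold.
\begin{enumerate}[label=(\arabic*)]
\item If the parameters are not exceptional, or if $r<\tau$, then $\deg_pf=\mathcal D$.
\item If the parameters are not exceptional and $e=r=1$, then the Galois group of $f\bmod p$ over $\F_q(z)$ is $\GL_t(\F_q)$.
\item In case \textup{(O)}, $\mathcal D/\deg_pf$ is a divisor of $2^e$. In case \textup{(U)}, it is a divisor of $(\sqrt{q_0}+1)^e$. In case \textup{(U)} with $n=2$, we have $\deg_pf=m(\sqrt q-1)$, where $m$ is the denominator of $\beta_1-\alpha_1-\alpha_2$.
\item In all cases, $c_1p^\kappa\deg_pf\leq\hgt_pf\leq c_2p^\kappa\deg_pf$.
\end{enumerate}
\end{theo}

When $t=n$ the answer is of a different nature, and it holds for all $p>d$.

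\begin{theo}\label{th:tame}
Suppose that $t=n$. Let $\zeta\in\Fb$ have order $d$, and let $M_\alpha,M_\beta\in\GL_n(\F_q)$ be the companion matrices of $\prod_i(X-\zeta^{d\alpha_i})$ and $\prod_j(X-\zeta^{d\beta_j})$. Then the Galois group of $f\bmod p$ over $\Fb(z)$ is $\langle M_\alpha,M_\beta\rangle$, and $\deg_pf$ is the size of the orbit, under this group, of a nonzero vector fixed by $M_\beta$. Moreover,
$(\min_i\alpha_i)\deg_pf\leq\hgt_pf<\deg_pf$.
\end{theo}

Some comments are in order.

\textbullet\quad Since $p^\kappa q^t\leq q^{t_0}\leq p^{n\varphi(d)}$, Theorem~\ref{th:upper} replaces the exponent $2^n$ of \cite{VM22} by $n$, for the height as well as for the degree. Its degree bound is of the kind found in \cite{CFV}. The main novelty lies in the matching lower bounds.

\textbullet\quad We have $e=r=1$ whenever $t=1$, and whenever the multiplicity of $1$ in $\bm\beta$ differs from that of every other entry.

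\textbullet\quad For $n=2$ and $\bm\beta=(1,1)$, the group of \cite[Theorem 1.2]{CFV} has order at most $m(\sqrt q-1)$ in case (U), and at most $q-1$ otherwise. By Theorem~\ref{th:main}, the inclusion proved there is therefore an equality for all $\alpha_1,\alpha_2\in\Q\cap(0,1)$ and all large $p$, as its authors expected.

\textbullet\quad Two points are left open. The proof gives no explicit value for $p_0$. For exceptional parameters with $r=\tau$ and $n\geq4$, we obtain the degree only up to the factor in (3). The case $n=3$ is settled in Remark~\ref{rem:clausen}.

\subsection{Structure of proof}

In Section~\ref{sec:upper} we rederive, in a form suited to our needs, the Frobenius system used in \cite{VM22,CFV}, and we deduce Theorem~\ref{th:upper}. In Section~\ref{sec:main}, Theorem~\ref{th:main} is reduced to Propositions~\ref{prop:SL}, \ref{prop:det} and~\ref{prop:height}. These are proved in Sections~\ref{sec:SL}--\ref{sec:height}, using the auxiliary results of Section~\ref{sec:aux}. Theorem~\ref{th:tame} is proved in Section~\ref{sec:tame} by means of Levelt's rigidity theorem.

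The proof of Theorem~\ref{th:main} transfers the description of hypergeometric monodromy by Beukers and Heckman \cite{BH} to large characteristic. Nori's theorem \cite{No} then shows that the Galois group contains $\SL_t$. The determinant is computed from the ramification at a zero of a Hasse invariant, an idea that goes back to Igusa \cite{Ig}. To find a suitable zero we use Stepanov's auxiliary polynomials \cite{St}, in the spirit of the gcd estimates of Corvaja and Zannier \cite{CZ}. A $p$-adic counterpart of the picture, at the level of algebraic groups, is D'Addezio's parabolicity theorem \cite{DA}, which we do not use.

\section{Examples}

The first two series are the examples studied in \cite{VM22}.

\begin{exem}
Let $\bm\alpha=(\frac13,\frac12)$, $\bm\beta=(\frac5{12},1)$ and $p\equiv1\bmod12$. Then $l=1$ and $t=n=2$. The matrices $M_\alpha$ and $M_\beta$ have projective orders $6$ and $12$, and they generate an irreducible group. By Dickson's classification this group contains $\SL_2(\F_p)$. Hence $\deg_pf=p^2-1$ and $\hgt_pf<p^2-1$ for every such prime.
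\end{exem}

\begin{exem}
Let $\bm\alpha=(\frac19,\frac49,\frac59)$ and $\bm\beta=(\frac13,1,1)$. Here $e=r=1$ and the parameters are never exceptional. We find $t_k=2$ if $p^k\equiv1\bmod3$, and $t_k=1$ otherwise. For large $p$ this gives the following table.
\[
\begin{array}{c|c|c|c}
p\bmod9&\text{Galois group}&\deg_pf&\text{order of }\hgt_pf\\\hline
1&\GL_2(\F_p)&p^2-1&p^2\\
4,\ 7&\GL_2(\F_{p^3})&p^6-1&p^6\\
8&\GL_1(\F_{p^2})&p^2-1&p^3\\
2,\ 5&\GL_1(\F_{p^6})&p^6-1&p^7
\end{array}
\]
\end{exem}

\begin{exem}
If $\bm\beta=(1,\dots,1)$ and $n\geq4$, then $\deg_pf=q-1$ for large $p$. Thus $\sum_m\frac{(5m)!}{m!^5}z^m$ has degree exactly $p-1$. The series $\sum_m\binom{4m}{2m}^2z^m$ has $e=t=2$, and its degree is $(p-1)^2$ for large $p$.
\end{exem}

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}

For a matrix $M$, we write $M^{(p)}$ for the matrix of the $p$-th powers of its entries. For real $y\geq0$, put
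\[
U_k(y)=\prod_{i=1}^n\ \prod_{\substack{\gamma\in\alpha_i^{(k)}+\Z\\0<\gamma\leq y}}\gamma\ \Bigg/\ \prod_{j=1}^n\ \prod_{\substack{\gamma\in\beta_j^{(k)}+\Z\\0<\gamma\leq y}}\gamma .
\]
Then $f_k=\sum_mU_k(m)z^m$ is the hypergeometric series with parameters $\cP_k$. Let $U_k^*(y)$ be the same product with the factors divisible by $p$ omitted. By Wilson's theorem $U_k^*\bmod p$ has period $p$, and we extend it periodically to $\mathbb R$. The omitted factors are $p$ times the factors of $U_{k+1}(y/p)$, so
\begin{equation}\label{eq:dwork}
U_k(y)=p^{\xi_{k+1}(y/p)}\,U_k^*(y)\,U_{k+1}(y/p).
\end{equation}

Let $I=[x_I,x_I')$ run over the intervals on which $\xi_k$ vanishes, and let $J$ run over those of $\xi_{k+1}$. Define
\[
F_{k,I}=\sum_{m\geq0}U_k(m+x_I)z^m,\qquad
T_{k,J}(x)=\sum_{\substack{m\in\Z\\m+x\in pJ}}\bigl(U_k^*(m+x)\bmod p\bigr)z^m .
\]
Let $F_k$ be the column $(F_{k,I})_I$, whose first entry is $f_k$, and let $A_k=(T_{k,J}(x_I))_{I,J}$. The entries of $A_k$ are polynomials of degree less than $p$. Those in a given row are nonzero and have disjoint supports, because $pJ$ has length at least $p/d>1$.

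\begin{lemm}\label{lem:frob}
For every $k$ the following assertions hold.
\begin{enumerate}[label=(\arabic*)]
\item We have $\xi_k\geq0$, and $U_k(y)\in\Z_{(p)}$ for all $y\geq0$.
\item We have $F_k\equiv A_kF_{k+1}^{(p)}\bmod p$.
\item For $0\leq x<x'\leq1$,
\[
\prod_{x<\beta_j^{(k)}\leq x'}(\delta+\beta_j^{(k)})\,T_{k,J}(x')=\prod_{x<\alpha_i^{(k)}\leq x'}(\delta+\alpha_i^{(k)})\,T_{k,J}(x).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Taking $y\in p\Z$ in \eqref{eq:dwork} shows that every $f_k$ is $p$-integral. If $0\leq m<p$, then $U_{k+1}(m/p)$ is a $p$-adic unit, since $p>d$. Hence $\xi_{k+1}(m/p)\geq0$. Each interval $[j/d,(j+1)/d)$ contains such a point $m/p$, so $\xi_{k+1}\geq0$. The integrality of $U_k(y)$ follows by iterating \eqref{eq:dwork}.

(2) Write $y=pm_1+m_0+x_I$ with $0\leq m_0<p$. By \eqref{eq:dwork}, $U_k(y)\equiv0$ unless $(m_0+x_I)/p$ lies in some $J$. In that case $U_k(y)\equiv U_k^*(m_0+x_I)U_{k+1}(m_1+x_J)$.

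(3) Compare the coefficients of $z^m$. As $p>d$, there is at most one value $\gamma\in(x,x']$ of a parameter with $m+\gamma\equiv0\bmod p$. If there is none, then $\xi_{k+1}(y/p)$ is constant on $[m+x,m+x']$, and the identity follows from the definition of $U_k^*$. If $\gamma$ is some $\alpha_i^{(k)}$, the right coefficient contains the factor $m+\gamma$. The left one vanishes too, since $\xi_{k+1}((m+x')/p)>0$. The case where $\gamma$ is some $\beta_j^{(k)}$ is symmetric.
\end{proof}

From now on $f_k$ and $F_k$ are usually reduced modulo $p$.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By Lemma~\ref{lem:frob}, $F_\kappa$ is a solution of $w=B'w^{(q)}$, where $B'=A_\kappa A_{\kappa+1}^{(p)}\cdots A_{\kappa+l-1}^{(p^{l-1})}$ is a $t\times t$ matrix of polynomials of degree less than $q$. Moreover $f=\sum_Jb_JF_{\kappa,J}^{p^\kappa}$ with $\deg b_J<p^\kappa$.

The Jacobian matrix of the system with respect to $w$ is the identity. So its solutions are isolated and separable over $\F_p(z)$, and there are at most $q^t$ of them by B\'ezout's theorem. One solution is $0$, and the conjugates of $F_\kappa\neq0$ are solutions. Hence $\deg_pf\leq q^t-1$.

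The system defines a smooth curve in $\mathbb A^1\times\mathbb A^t$. The height of $f$ is at most the degree of the function $\sum_Jb_Jw_J^{p^\kappa}$ on the component through $(z,F_\kappa)$. A general fibre of this function consists of isolated solutions of $t$ equations of bidegree at most $(q,q)$ and one equation of bidegree at most $(p^\kappa,p^\kappa)$. By B\'ezout's inequality in $\mathbb P^1\times\mathbb P^t$, there are at most $(t+1)p^\kappa q^t$ of these, counted with multiplicity.
\end{proof}

We shall also need the differential system behind $A_k$. Drop the superscript $(k)$, sort the parameters increasingly, and put $\beta_0=0$. The intervals $I$ are then the $[\beta_c,\alpha_{c+1})$ with $0\leq c<n$ and $\beta_c<\alpha_{c+1}$. Let $V_k$ be the system
\[
(\delta+\beta_c)y_c=(\delta+\alpha_c)y_{c-1}\quad(1\leq c\leq n),\qquad y_n=z^{-1}y_0,
\]
in the unknown $y=(y_0,\dots,y_{n-1})$. Summing these equations gives
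\begin{equation}\label{eq:system}
\delta y=\Theta_ky,\qquad\Theta_k=\Theta_k^0+\frac z{1-z}\,\one\lambda_k .
\end{equation}
Here $\Theta_k^0$ is a constant matrix over $\frac1d\Z$, $\one$ is the column of ones, and $\lambda_k$ is the row $(\alpha_{c+1}-\beta_c)_c$. Every solution satisfies
\begin{equation}\label{eq:contig}
\prod_{i\leq c}(\delta+\beta_i)y_c=\prod_{i\leq c}(\delta+\alpha_i)y_0,\qquad
\prod_{i>c}(\delta+\alpha_i)y_c=\prod_{i>c}(\delta+\beta_i)z^{-1}y_0 .
\end{equation}
The resultant of $\prod_{i\leq c}(X+\beta_i)$ and $\prod_{i>c}(X+\alpha_i)$ is a unit of $\Z_{(p)}$. So \eqref{eq:contig} implies $y_c=\mathcal L_cy_0$ for an operator $\mathcal L_c\in\Z_{(p)}[z^{-1}][\delta]$. Thus $y\mapsto y_0$ identifies $V_k$ with the hypergeometric equation of parameters $\cP_k$. This holds over $\Q(z)$, and hence modulo $p$ for $p$ large.

If $I=[\beta_c,\alpha_{c+1})$, the pair $(f_k,F_{k,I})$ satisfies \eqref{eq:contig}, so $F_{k,I}=\mathcal L_cf_k$. The separable extension $\F_p(z,f_k)$ is stable under $\delta$. Together with Lemma~\ref{lem:frob}(2) and periodicity, this gives
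\begin{equation}\label{eq:field}
\F_p(z,f)=\F_p(z,f_k)=\F_p(z,F_k)\quad\text{for all }k.
\end{equation}

\begin{lemm}\label{lem:hat}
For $p$ large, the columns of $\hat A_k=(\mathcal L_cT_{k,J}(0))_{c,J}$ are solutions of $V_k$. The rows of $\hat A_k$ that correspond to the intervals $I$ form the matrix $A_k$. The matrix $\hat A_k$ has rank $t_{k+1}$ at every point of $\Fb\setminus\{0,1\}$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:frob}(3) and the identity $T_{k,J}(1)=z^{-1}T_{k,J}(0)$, the polynomial $T_{k,J}(0)$ solves the hypergeometric equation, and $(T_{k,J}(0),T_{k,J}(x_I))$ satisfies \eqref{eq:contig}. This proves the first two assertions. A solution of \eqref{eq:system} that vanishes at an ordinary point vanishes there to order at least $p$. But the first coordinate of a nontrivial $\Fb$-combination of the columns is a nonzero polynomial of degree less than $p$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

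Put $z=u^d$ and $K=\Fb(u)$, and let $K^s$ be a separable closure of $K$. Since $\F_p((z))$ and $K$ are linearly disjoint over $\F_p(z)$, we have $\deg_pf=[K(f):K]$. For an element or a matrix $a$ over $\overline K$, let $h(a)$ be the logarithmic Weil height of the point $(1:a)$, normalized by $h(u)=1$. The height of a subspace is that of its Pl\"ucker point. We have $h(f)=d\hgt_pf/\deg_pf$.

We first assume that $e=1$. Put $\tilde F_{k,I}=z^{x_I}F_{k,I}$. Then $\tilde F_k=\tilde A_k\tilde F_{k+1}^{(p)}$, where
\begin{equation}\label{eq:tilde}
\tilde A_k[I,J]=\sum_{y\in(x_I+\Z)\cap pJ}U_k^*(y)\,z^{y-px_J}\in\F_p[u].
\end{equation}
This expression does not change when $I$ or $J$ is moved by an integer.

There is a unique $s_k\in\frac1d\Z/\Z$ with $\cP_{k+l_0}+s_k=\cP_k$, and $ps_{k+1}=s_k$. The functions $\xi_{k+l_0}(x)$ and $\xi_k(x+s_k)$ have the same jumps and the same minimum, so they are equal. We identify their intervals of vanishing by this translation. The map $\gamma\mapsto\gamma+ps_{k+1}$ preserves residues modulo $p$, so $U_{k+l_0}^*(y)$ is a constant multiple of $U_k^*(y+ps_{k+1})$ modulo $p$. By \eqref{eq:tilde}, we get $\tilde A_{k+l_0}\in\F_p^*\tilde A_k$. Put
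\[
B=\tilde A_0\tilde A_1^{(p)}\cdots\tilde A_{l_0-1}^{(p^{l_0-1})},\qquad
W=\{w\in(K^s)^{t_0}:w=Bw^{(q_0)}\}.
\]
This is a vector space over $\F_{q_0}$.

\begin{lemm}\label{lem:frame}
Suppose that $e=1$. There are linearly independent $w_1,\dots,w_r\in W$ such that $K(f)=K(w_1,\dots,w_r)$ and $\tilde F_0$ is an $\Fb$-linear combination of $w_1,\dots,w_r$.
\end{lemm}

\begin{proof}
With the above identifications, $\tilde F_{jl_0}\in\F_p^*B\tilde F_{(j+1)l_0}^{(q_0)}$ and $\tilde F_{rl_0}=\tilde F_0$. The $I$-th entry of $\tilde F_{jl_0}$ is a nonzero element of $z^{x_I-\sigma_j}\F_p((z))$, where $\cP_{jl_0}+\sigma_j=\cP_0$. The $\sigma_j$ with $0\leq j<r$ are distinct modulo $\Z$. So the vectors $\tilde F_{jl_0}$ span an $\Fb$-space of dimension $r$, on which $w\mapsto Bw^{(q_0)}$ is a semilinear bijection. By Lang's theorem this space has a basis of fixed vectors. We conclude by \eqref{eq:field}.
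\end{proof}

To handle the case $e>1$ we need several rescaled copies of $W$. Let $\Omega\subset\overline\Q$ be a fixed finite set of roots of unity whose $d$-th powers are distinct. For each $p$ we fix a prime of $\overline\Q$ above $p$, through which we reduce them. For $\omega\in\Omega$, let $W_\omega$ be defined like $W$, with $B(\omega u)$ in place of $B(u)$. Let $\Gamma$ be the image of $\mathrm{Gal}(K^s/K)$ in $\prod_\omega\GL(W_\omega)$. In the next three propositions we assume that $e=1$, that $t<n$ and that $p$ is large.

\begin{prop}\label{prop:SL}
Each $W_\omega$ has dimension $t$, and $\Gamma$ contains $\prod_\omega\SL(W_\omega)$.
\end{prop}

\begin{prop}\label{prop:det}
The group $\det\Gamma\subset(\F_{q_0}^*)^\Omega$ contains $\Delta^\Omega$. Here $\Delta$ is the group of squares of $\F_{q_0}^*$ in case \textup{(O)}, $\Delta=\F_{\sqrt{q_0}}^*$ in case \textup{(U)}, and $\Delta=\F_{q_0}^*$ otherwise.
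\end{prop}

\begin{prop}\label{prop:height}
Let $L_\omega$ be the row formed by the first coordinates of a basis of $W_\omega$. Then $h(L_\omega)\asymp p^\kappa$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $e$ be arbitrary. The parameters of $f$ are the numbers $(\gamma+j)/e$ with $0\leq j<e$, where $\gamma$ runs over the parameters of a hypergeometric series $g$ of order $n/e$. The functions $\xi_k(x/e)$ are those attached to $g$. So $g$ is $p$-integral, it has the same $l,r,\kappa$ as $f$, and its invariants $d,t,e$ are $d/e,\tau,1$. It is of type (O) or (U) exactly when $f$ is. The coefficient of $x^{em+j}$ in $g(x)$ is $U_0(m+j/e)$. Therefore
\[
f(x^e)=\frac1e\sum_{\zeta^e=1}g(\zeta x),\qquad g(x)=\sum_{j=0}^{e-1}x^jF_{0,I_j}(x^e),
\]
where $I_j$ is the interval that starts at $j/e$. Take $x=u^{d/e}$, and choose $\Omega$ so that $\omega\mapsto\omega^{d/e}$ is a bijection onto the $e$-th roots of unity. By \eqref{eq:field}, $K(f)$ is generated by the series $g((\omega u)^{d/e})$.

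Apply Lemma~\ref{lem:frame} and the three propositions to $g$. We see that $r\leq\tau$, and that $\deg_pf$ is the size of the $\Gamma$-orbit of a family consisting of $r$ independent vectors in each $W_\omega$. There are $\mathcal D$ such families. If $r<\tau$, they form a single orbit under $\prod_\omega\SL(W_\omega)$. If $r=\tau$, the orbit has $|\Gamma|$ elements, and $\mathcal D/|\Gamma|$ is the index of $\det\Gamma$ in $(\F_{q_0}^*)^e$. This proves (1) and the first two claims of (3).

Suppose that $e=r=1$. Then $B$ is conjugate, by a diagonal matrix of powers of $u$ acting semilinearly, to $A_0A_1^{(p)}\cdots A_{l-1}^{(p^{l-1})}$, which is defined over $\F_p(z)$. So the Galois group of $f$ over $\F_q(z)$ lies between $\Gamma$ and $\GL_t(\F_q)$. This proves (2).

Now consider case (U) with $n=2$, so that $t=e=r=1$. By \eqref{eq:field} we may replace $f$ by $f_\kappa$, and thus assume $\alpha_1,\alpha_2<\beta_1$. The pair $((\beta_1-\alpha_1,\beta_1-\alpha_2),(\beta_1,1))$ is a translate of $-\cP_0$, hence of $\cP_{l/2}$, and its function $\xi$ is nonnegative with a single interval of vanishing. As we saw above, the translation must then fix this interval, so the pair equals $\cP_{l/2}$. Euler's transformation gives $f_{l/2}=(1-z)^{\alpha_1+\alpha_2-\beta_1}f$. Since $t_{l/2}=1$, we also have $f\in K^*f_{l/2}^{\sqrt q}$. Hence $f^{\sqrt q-1}$ generates $K((1-z)^{1/m})$, which has degree $m$ over $K$. The Galois group of $f$ over this field is $\Gamma\cap\F_{\sqrt q}^*$, which equals $\F_{\sqrt q}^*$ by Proposition~\ref{prop:det}. This completes (3).

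Finally, $f=\sum_\omega L_\omega v_\omega$ with nonzero columns $v_\omega\in\Fb^{\,\tau}$, so $h(f)\ll p^\kappa$. By Propositions~\ref{prop:SL} and~\ref{prop:det}, the $W_\omega$ are absolutely irreducible and pairwise non-isomorphic. So the $\Gamma$-orbit of $(v_\omega)_\omega$ spans $\bigoplus_\omega\Fb^{\,\tau}$. Each entry of $L_\omega$ is therefore an $\Fb$-combination of $t$ conjugates of $f$, and $h(f)\gg h(L_\omega)\gg p^\kappa$. This proves (4).
\end{proof}

\begin{rema}\label{rem:clausen}
Suppose that we are in case (O) with $n=3$, and replace $f$ by $f_\kappa$. The symmetry forces $\bm\alpha=(2a,a+b,2b)$ and $\bm\beta=(2a+2b,a+b+\frac12,1)$. By Clausen's formula, $f$ is the square of $g={}_2F_1(a,b;a+b+\frac12;z)$. Theorem~\ref{th:main} gives $\deg_pg$, which is even. As $K(g)/K$ is a Kummer extension generated by the radical $g$, we obtain $\deg_pf=\frac12\deg_pg$.
\end{rema}

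\section{Auxiliary results}\label{sec:aux}

In Sections~\ref{sec:aux}--\ref{sec:height} we assume $e=1$ and $t<n$, and $p$ runs over the large primes in a fixed class modulo $d$. Implied constants do not depend on $p$.

Let $\mathcal I=(\Z/l_0\Z)\times\Omega$. For $i=(k,\omega)$ with $0\leq k<l_0$, put $i+1=(k+1,\omega)$ and $t_i=t_k$. Let $V_i$, $\Theta_i$ and $A_i$ be obtained from $V_k$, $\Theta_k$ and $\tilde A_k$ by substituting $\omega u$ for $u$. Let $\pi_i$ be the $t_i\times n$ matrix of the map $y\mapsto((\omega u)^{dx_I}y_c)_I$, where $I=[\beta_c,\alpha_{c+1})$. Both $V_i$ and $\pi_i$ are defined over $\overline\Q(u)$ and are independent of $p$. Let $\Sigma$ be the finite set consisting of $0$, $\infty$ and the points where some $(\omega u)^d$ equals $1$.

Multiplying the columns in Lemma~\ref{lem:hat} by $p$-th powers of monomials, we obtain matrices $\hat A_i$ of height $O(p)$ with $\pi_i\hat A_i=A_i$. Their columns solve $V_i$, and they are regular of rank $t_{i+1}$ outside $\Sigma$.

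A subspace is \emph{horizontal} for $V_i$ if it is stable under $\delta-\Theta_i$. For example, $\hat A_iS^{(p)}$ is horizontal for every subspace $S\subset K^{t_{i+1}}$.

\subsection{Passing to characteristic zero}

Let $\U\supset\overline\Q(u)$ be a differentially closed field, with field of constants $\cC$. Choose fundamental matrices $Y_i\in\GL_n(\U)$ of the $V_i$. The horizontal subspaces of $\U^n$ are spanned by the $Y_i\nu$, where $\nu$ runs over the subspaces of $\cC^n$. Let $G$ be the identity component of the differential Galois group of $\cC(u)(Y_i:i\in\mathcal I)$ over $\cC(u)$. We use repeatedly the following fact: a polynomial identity over $\cC(u)$ that holds for $(Y_i)_i$ also holds for $(Y_ig)_i$, for all $g\in G(\cC)$ and so, by density, for all $g\in G(\U)$.

To prove a statement for large $p$, we suppose that it fails for infinitely many primes and choose a nonprincipal ultrafilter on these. The ultraproduct $\mathbb K$ of the fields $K$ is a differential field of characteristic zero, and we embed it in a field $\U$ as above. Its elements of bounded height form the field $C(u)$, where $C\subset\cC$ is the ultraproduct of the fields $\Fb$. We call the class of a sequence its \emph{limit}. A first-order statement holds for the limit if and only if it holds for almost all $p$ in the sense of the ultrafilter.

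\begin{lemm}\label{lem:group}
\begin{enumerate}[label=(\arabic*)]
\item The group $G$ acts on each $V_i$ through the same group $H\in\{\SL_n,\Sp_n,\SO_n\}$, where $H=\SL_2$ if $n=2$. If $H\neq\SL_n$, then $-\cP_0$ is a translate of $\cP_0$, and for each $i$ either $t_i=n$ or $2t_i\leq n$. The last inequality is strict if $H=\SO_n$.
\item For $i\neq j$, the group $G$ acts on $V_i\oplus V_j$ through $H\times H$, unless $(i,j)$ is a \emph{dual pair}. This means that $H=\SL_n$, that the two representations of $G$ are dual, that $i=(k,\omega)$ and $j=(k+l_0/2,\omega)$, and that $-\cP_k$ is a translate of $\cP_{k+l_0/2}$. For a dual pair, either $t_i=t_j=n$ or $t_i+t_j\leq n$.
\end{enumerate}
\end{lemm}

\begin{proof}
The systems are Fuchsian, so $G$ is the identity component of the Zariski closure of their monodromy group on the $z$-line. The monodromy groups of the $V_k$ are irreducible and Galois conjugate. The local monodromy at $1$ is a pseudo-reflection of determinant $\exp(2\pi\sqrt{-1}\sum_i(\beta_i^{(k)}-\alpha_i^{(k)}))$. These groups are infinite, because interlacing fails for some $k$ \cite[Theorem 4.8]{BH}. They are not Kummer induced, because $e=1$. For an infinite hypergeometric group with rational parameters that is not Kummer induced, the identity component of the Zariski closure is $\SL_n$, $\Sp_n$ or $\SO_n$; see \cite[Theorems 5.3, 5.8 and 6.5]{BH} or \cite[Theorem 3.5.8]{Ka}. When $H\neq\SL_n$, the monodromy normalizes $H$, so $V_k$ is a twist of its dual. When $H=\SO_n$, the pseudo-reflection is an orthogonal reflection.

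For (2) we use the Goursat--Kolchin--Ribet argument of \cite[\S1.8]{Ka}. The Lie algebra $\mathfrak h$ of $H$ has no nontrivial ideal stable under monodromy, since the reflection exchanges the two ideals of $\mathfrak{so}_4$. So if $G$ does not map onto $H\times H$, there is an automorphism of $\mathfrak h$ that intertwines the adjoint monodromies of $V_i$ and $V_j$. In particular the two systems have the same singular points, so they have the same $\omega$. This automorphism does not involve triality, since its outer class commutes with that of the reflection. Hence $V_j$ is the twist of $V_i$ or of $V_i^*$ by a character $\chi$.

As both local monodromies at $1$ are pseudo-reflections, $\chi$ is unramified there if $n\geq3$. For $n=2$ we can arrange this by using $V_i^*\simeq V_i\otimes\det^{-1}$. Such a twist translates the parameters. Since $\cP_k$ and $\cP_{k'}$ are translates only if $k\equiv k'\bmod l_0$, we obtain a dual pair. The same argument shows that $-\cP_0$ is a translate of $\cP_0$ if $H\neq\SL_n$.

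It remains to prove the inequalities. Suppose that $\cP_{k'}=s-\cP_k$, and let $M=\max\xi_k$. Then $\xi_{k'}(x)=M-\xi_k(s-x)$ away from the jumps. View $\xi_k$ as a path with $n$ unit steps up and $n$ unit steps down. Then $t_k$ counts the steps $0\to1$, and $t_{k'}$ counts the steps $M-1\to M$. If $M=1$, both numbers equal $n$. Otherwise $t_k+t_{k'}\leq n$, with equality only if $M=2$. Suppose that $k=k'$ and $M=2$. Then $x\mapsto s-x$ pairs the steps between $0$ and $1$ with the steps between $1$ and $2$. So $\sum_i\alpha_i^{(k)}\equiv ns/2\equiv\sum_i\beta_i^{(k)}\bmod\Z$. The pseudo-reflection then has determinant $1$, which excludes $H=\SO_n$.
\end{proof}

\begin{lemm}\label{lem:trans}
\begin{enumerate}[label=(\arabic*)]
\item Let $\cE\subset(\U^n)^*$ and $\nu\subset\U^n$ be subspaces. If $H=\SO_n$, assume that $\min(\dim\cE,\dim\nu)\neq n/2$. Then, for general $g\in H$, the pairing between $\cE$ and $g\nu$ has maximal rank.
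\item Let $\pi$ consist of $m$ rows of $\pi_i$, where $m\leq t$ or $m=t_i$. Then $\dim\pi N=\min(m,\dim N)$ for every horizontal subspace $N$ of $\U^n$, and for every horizontal subspace $N$ of $K^n$ when $p$ is large.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We may assume $\dim\cE=\dim\nu$. The pairs $(\cE,\nu)$ for which the pairing is degenerate for all $g$ form a closed subset of a product of Grassmannians, stable under $H\times H$. If it is not empty, Borel's fixed point theorem gives such a pair with $\cE^\perp$ and $\nu$ fixed by opposite Borel subgroups. These two subspaces are complementary, which is a contradiction.

(2) Let $N$ be spanned by $Y_i\nu$. If $\pi Y_i$ had less than maximal rank on $\nu$, the same would hold on $g\nu$ for all $g\in H$. This contradicts (1), which applies by Lemma~\ref{lem:group}(1). The assertion over $K$ follows by passing to the limit.
\end{proof}

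\subsection{Heights of horizontal subspaces}

Let $N$ be horizontal of dimension $t_i$, with basis matrix $b$. By Lemma~\ref{lem:trans} we can define
\[
\Xi(N)=(\delta\pi_i+\pi_i\Theta_i)\,b\,(\pi_ib)^{-1}.
\]
Every solution $y\in N$ of $V_i$ satisfies $\delta(\pi_iy)=\Xi(N)\pi_iy$. We write $w_0$ for the first coordinate on the target of $\pi_i$.

\begin{lemm}\label{lem:recover}
Let $N\subset K^n$ be horizontal for $V_i$, of dimension $m\geq1$. Then $h(N)\ll1+h(\psi(N))$ in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $m<t_i$ and $\psi(N)=\pi_iN$;
\item $m=t_i\geq2$ and $\psi(N)=\ad\Xi(N)$;
\item $2\leq m<t_i$ and $\psi(N)=\pi_iN\cap\{w_0=0\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
\textbf{Step I:} $\psi$ is injective on the horizontal subspaces of $\U^n$ of dimension $m$. Let $N\neq N'$ be two of them, spanned by $Y_i\nu$ and $Y_i\nu'$.

In case (1), Lemma~\ref{lem:trans} gives $\dim\pi_i(N+N')>m$, so $\pi_iN\neq\pi_iN'$.

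In case (2), suppose that $\Xi(N)-\Xi(N')$ is a scalar $\theta$, and choose $\lambda\in\U^*$ with $\delta\lambda=\theta\lambda$. For every solution $y\in N$ there is a solution $y'\in N'$ with $\pi_iy=\lambda\pi_iy'$. By Lemma~\ref{lem:trans}, $\pi_i$ is injective on the span of $y$ and $y'$. So $y=\lambda y'$, and $N=N'$.

In case (3), suppose that $\psi(N)=\psi(N')$. This space has dimension $m-1$. Let $\cE$ be the row space of $\pi_iY_i$, and let $\epsilon\in\cE$ be the first row. Then the flag $\langle\epsilon\rangle\subset\cE$ has the following property: for all $g\in H$, the linear map
\[
g\nu\oplus g\nu'\to\cE^*\oplus\U,\qquad(y,y')\mapsto\bigl((y-y')|_{\cE},\ \epsilon(y)\bigr)
\]
has a kernel of dimension at least $m-1$. The flags with this property form a closed $H$-stable set. We may therefore replace our flag by one that is fixed by a Borel subgroup. By Lemma~\ref{lem:group}(1), the stabilizer of $\cE$ in $H$ now acts irreducibly on $\cE$. Fix a general $g$. By Lemma~\ref{lem:trans}(1), the images of $g\nu$ and $g\nu'$ in $\cE^*$ are distinct and of dimension $m$. So their intersection has dimension exactly $m-1\geq1$, and it is killed by all translates of $\epsilon$ under the stabilizer. These translates span $\cE$, which is a contradiction.

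\textbf{Step II.} Suppose that $h(N)/(1+h(\psi(N)))$ tends to infinity along a sequence of primes, and pass to the limit. The sequences of height $O(1+h(\psi(N)))$ form a differential subfield $E$ of $\mathbb K$, over which $\psi(N)$ is defined but $N$ is not. The field of definition $E'=E(N)$ is a differential field, because $N$ is horizontal. The ring $E'\otimes_EE'$ is reduced, and its minimal primes are differential ideals. Modulo one of them, the two copies of $N$ are different. They have the same image under $\psi$. Embedding the quotient in a differentially closed field, we contradict Step I.
\end{proof}

\begin{lemm}\label{lem:growth}
If $S\subset K^{t_{i+1}}$ is a subspace with $0<\dim S<n$, then $h(\hat A_iS^{(p)})\asymp p(1+h(S))$.
\end{lemm}

\begin{proof}
Put $N=\hat A_iS^{(p)}$. The matrix $\hat A_i$ and a suitable left inverse have height $O(p)$, so $h(N)=p\,h(S)+O(p)$. It remains to show that $h(N)\gg p$.

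Let $y$ be a Pl\"ucker vector of $N$ with coprime polynomial entries, so that $\deg y=h(N)$. The exterior power of $V_i$ has the form $\frac{d}{du}-\sum_xR_x/(u-x)$, where $x$ runs over the finite points of $\Sigma$. The eigenvalues of the $R_x$ and of their sum lie in $\frac1d\Z$. Since $N$ is horizontal and $y$ has no zero,
\[
\frac{dy}{du}=\sum_x\frac{R_x+\theta_x}{u-x}\,y,
\]
where $-\theta_x$ is an eigenvalue of $R_x$. Comparing leading terms, we see that $\deg y-\sum_x\theta_x$ is an eigenvalue of $\sum_xR_x$. Hence $d\cdot h(N)$ is congruent modulo $p$ to a bounded integer. So either $h(N)\gg p$ or $h(N)$ is bounded. If the second case occurred for infinitely many $p$, the limit would be a nonzero proper horizontal subspace defined over $C(u)$. This is impossible, as $H$ acts irreducibly.
\end{proof}

\section{Proof of Proposition~\ref{prop:SL}}\label{sec:SL}

Call $i\in\mathcal I$ \emph{minimal} if $t_i=t$. For any $i$, let $a(i)$ be the least $a\geq1$ such that $i+a$ is minimal. If $a(i)$ is as large as possible, then $i$ is minimal and $a(j)<a(i)$ for every $j$ that is not minimal.

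By Lemma~\ref{lem:trans}, $A_iS^{(p)}=\pi_i\hat A_iS^{(p)}$ has dimension $t$ whenever $S$ does. So, for minimal $i$, the $t\times t$ matrix $B_i=A_iA_{i+1}^{(p)}\cdots A_{i+l_0-1}^{(p^{l_0-1})}$ is invertible. By Lang's theorem, the solutions of $w=B_iw^{(q_0)}$ form an $\F_{q_0}$-space of dimension $t$ that spans $(K^s)^t$. Transporting a basis by the maps $w\mapsto A_jw^{(p)}$, we obtain $t_j\times t$ matrices $\Phi_j$ of rank $t$ such that
\[
\Phi_j=A_j\Phi_{j+1}^{(p)}\qquad(j\in\mathcal I).
\]
The columns of $\Phi_{(0,\omega)}$ form a basis of $W_\omega$, so $\dim W_\omega=t$. The Galois action is $\gamma\Phi_j=\Phi_j\rho_j(\gamma)$, where $\rho_j(\gamma)\in\GL_t(\F_{q_0})$ and $\rho_j=\rho_{j+1}^{(p)}$.

The columns of $\hat\Phi_j=\hat A_j\Phi_{j+1}^{(p)}$ solve $V_j$. They span a horizontal subspace $N_j$ of dimension $t$, defined over $K$, and $N_j=\hat A_j(\pi_{j+1}N_{j+1})^{(p)}$. Lemmas~\ref{lem:recover}(1) and~\ref{lem:growth} give, by induction on $a(j)$,
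\begin{equation}\label{eq:hN}
h(N_j)\asymp p^{a(j)},\qquad\text{and}\qquad h(\pi_jN_j)\asymp p^{a(j)}\ \text{ if }t_j>t.
\end{equation}
For minimal $i$ we have $\Phi_i^{(q_0)}=B_i^{-1}\Phi_i$ and $h(B_i^{-1})=O(q_0)$. Hence $(q_0-1)h(\Phi_i)=O(q_0)$, and therefore
\begin{equation}\label{eq:hPhi}
h(\Phi_j)=O(1)\ \text{ if }t_j=t,\qquad h(\Phi_j)=O(p^{a(j)})\ \text{ if }t_j>t.
\end{equation}
For minimal $i$ we also have $\delta\Phi_i=\Xi(N_i)\Phi_i$.

There is nothing more to prove if $t=1$, so we assume $t\geq2$. We write $\ad\rho_i$ for the representation on $\mathfrak{sl}_t(\Fb)$.

\begin{lemm}\label{lem:irr}
Fix $a\geq1$. For $p$ large, the representations $\Sym^a\rho_i$ and $\ad\rho_i$ are irreducible over $\Fb$. If $i\neq j$ are both minimal, then $\ad\rho_i\not\simeq\ad\rho_j$.
\end{lemm}

\begin{proof}
Up to a Frobenius twist we may assume that $i$ is minimal. We treat two minimal indices $i\neq j$; for a single index, omit the second factor everywhere. Let $\mathsf T$ be one of the representations $\Sym^a$, $\mathfrak{sl}_t$, $\mathfrak{sl}_t\oplus\mathfrak{sl}_t$ of $\GL_t\times\GL_t$, and let $S\subset\mathsf T(\Fb)$ be stable under $(\rho_i,\rho_j)$. Then $\mathsf T(\Phi_i,\Phi_j)S$ is defined over $K$, and it has bounded height by \eqref{eq:hPhi}. Its limit $S'$ is therefore defined over $C(u)$. It suffices to prove that $S'$ is stable under $\SL_t\times\SL_t$, for then it is neither a nontrivial subspace of an irreducible $\mathsf T$ nor the graph of an isomorphism.

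Consider the pairs $(\nu,\nu')$ of $t$-dimensional subspaces of $\cC^n$ such that $S'$ is stable under
\[
\delta-d\mathsf T\bigl(\Xi(Y_i\nu),\Xi(Y_j\nu')\bigr).
\]
By Lemma~\ref{lem:trans}, this operator is defined for all $(\nu,\nu')$. So these pairs form a Zariski closed set. It is $G$-stable, and it contains the pair given by the limits of $N_i$ and $N_j$. Hence it contains a pair fixed by a Borel subgroup of $G$. For this pair choose basis matrices $b,b'$, and put $Z=(\pi_iY_ib,\pi_jY_jb')$. Then $S'=\mathsf T(Z)S_0$, with $S_0$ defined over $\cC$.

An element $g\in G$ that stabilizes $\nu$ and $\nu'$ acts on the Picard--Vessiot field. It fixes $S'$ and $S_0$, and it multiplies $Z$ on the right by its restriction $\bar g\in\GL_t\times\GL_t$. So $\mathsf T(\bar g)S_0=S_0$. The elements $\bar g$ include all of $\SL_t\times\SL_t$, by Lemma~\ref{lem:group}. Indeed, if $H\neq\SL_n$, then $2t\leq n$ and $\nu,\nu'$ are isotropic. For a dual pair we have $2t\leq n$, and $\nu,\nu'$ are spanned by the first $t$ vectors of a basis and the last $t$ vectors of the dual basis. Thus $S_0$, and hence $S'$, is stable under $\SL_t\times\SL_t$.
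\end{proof}

\begin{lemm}\label{lem:noniso}
For $p$ large, the representations $\ad\rho_i$ with $i\in\mathcal I$ are pairwise non-isomorphic.
\end{lemm}

\begin{proof}
Let $\iota:\ad\rho_j\to\ad\rho_i$ be an isomorphism, with $i\neq j$. Twisting by Frobenius, we may assume that $a(i)$ is maximal. Then $i$ is minimal, so $j$ is not minimal by Lemma~\ref{lem:irr}, and $a=a(j)<a(i)$. Since $\rho_j=\rho_{j+a}^{(p^a)}$, the matrix
\[
\Psi=\Ad(\Phi_i)\circ\iota\circ\Ad\bigl(\Phi_{j+a}^{(p^a)}\bigr)^{-1}
\]
has entries in $K$. Its height is $O(p^a)$ by \eqref{eq:hPhi}. Since $\delta$ kills $p$-th powers, $\ad\Xi(N_i)=(\delta\Psi)\Psi^{-1}$. Lemma~\ref{lem:recover}(2) now gives $h(N_i)=O(p^a)$, which contradicts \eqref{eq:hN}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:SL}]
The order of the image of $\rho_i$ is divisible by $p$. Otherwise, by Jordan's theorem, this image has a normal abelian subgroup of bounded index $a$. The product of the $a$ translates of a common eigenvector would then span a stable line in $\Sym^a\rho_i$, contrary to Lemma~\ref{lem:irr}.

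Let $\mathfrak g\subset\bigoplus_\omega\mathfrak{sl}(W_\omega)$ be the $\F_p$-span of the logarithms of the elements of order $p$ in $\Gamma$. It is $\Gamma$-stable, and it has a nonzero projection to each summand. We have $\mathfrak{sl}(W_\omega)\otimes_{\F_p}\Fb=\bigoplus_k\ad\rho_{(k,\omega)}$. So by Lemmas~\ref{lem:irr} and~\ref{lem:noniso}, the summands are simple and pairwise non-isomorphic $\F_p[\Gamma]$-modules. Hence $\mathfrak g$ is the whole sum.

Nori's theorem \cite[Theorem B]{No} states the following. Let $p$ be large in terms of $N$, let $\Gamma\subset\GL_N(\F_p)$, and let $\tilde\Gamma$ be the algebraic group generated by the one-parameter groups $x\mapsto\exp(x\log\gamma)$, for $\gamma\in\Gamma$ of order $p$. Then the elements of order $p$ generate the same subgroup in $\Gamma$ and in $\tilde\Gamma(\F_p)$. In our case $N=tl_0|\Omega|$. The group $\tilde\Gamma$ lies in $\prod_\omega\mathrm{Res}_{\F_{q_0}/\F_p}\SL(W_\omega)$ and its Lie algebra contains $\mathfrak g$, so it equals this product. Therefore $\Gamma\supset\prod_\omega\SL(W_\omega)$.
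\end{proof}

\section{Proof of Proposition~\ref{prop:det}}\label{sec:det}

Let $y_j$ be a Pl\"ucker vector of $N_j$ with coprime polynomial entries. Let $\ell_j$ be the Pl\"ucker coordinate indexed by the first $t$ rows of $\pi_j$. By Lemma~\ref{lem:trans}, the polynomial $\ell_j(y_j)$ is nonzero. It plays the role of a Hasse invariant.

We have $\delta y_j=(\Theta_j^\wedge+\theta_j)y_j$, where $\Theta_j^\wedge$ is the matrix of $\wedge^tV_j$ and $\theta_j\in K$ has at most simple poles, all in $\Sigma$. Extend $\delta$ to a derivation $\partial$ of the polynomial ring in the Pl\"ucker coordinates $\mathsf X$ by $\partial\mathsf X=\Theta_j^\wedge\mathsf X$. For a form $Q$ of degree $a$,
\begin{equation}\label{eq:partial}
(\partial Q)(y_j)=(\delta-a\theta_j)\bigl(Q(y_j)\bigr).
\end{equation}
The same applies to forms of bidegree $(a,a)$ in $(y_i,y_j)$, with $\theta_i+\theta_j$ in place of $\theta_j$.

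A subvariety of the Grassmannian over $\U$ whose ideal is $\partial$-stable has the form $Y_jZ_0$, with $Z_0$ defined over $\cC$. If it is not empty, it contains a horizontal subspace. By Lemma~\ref{lem:trans},
\begin{equation}\label{eq:star}
\text{no nonempty $\partial$-stable subvariety is contained in }\{\ell_j=0\}.
\end{equation}
We write $v_x$ for the valuation at $x\in\mathbb P^1(\Fb)$, extended to $\overline K$. The valuation of a vector is the least valuation of its entries.

\begin{lemm}\label{lem:mult}
We have $v_x(\ell_j(y_j))\leq v_x(y_j)+O(1)$, uniformly in $x\in\mathbb P^1(\Fb)$. In particular, the polynomial $\ell_j(y_j)$ has degree $h(N_j)-O(1)$, and its zeros have bounded multiplicities.
\end{lemm}

\begin{proof}
By \eqref{eq:star}, finitely many of the linear forms $\partial^a\ell_j$ have no common zero on the Grassmannian. By the Nullstellensatz over $\overline\Q(u)$, a power of each Pl\"ucker coordinate lies in the ideal that they generate together with the Pl\"ucker relations. Evaluating at $y_j$ gives $\min_av_x((\partial^a\ell_j)(y_j))\leq v_x(y_j)+O(1)$. By \eqref{eq:partial}, $v_x((\partial^a\ell_j)(y_j))\geq v_x(\ell_j(y_j))-a$.
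\end{proof}

\begin{lemm}\label{lem:gcd}
Put $\mu=2$ in case \textup{(O)}, and $\mu=1$ otherwise.
\begin{enumerate}[label=(\arabic*)]
\item Let $i\neq j$, and exclude the case of a dual pair with $n=2t$. Then $\ell_i(y_i)$ and $\ell_j(y_j)$ have $o(h(N_i)+h(N_j))$ common zeros.
\item The polynomial $\ell_j(y_j)$ has $o(h(N_j))$ zeros of multiplicity greater than $\mu$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $y=(y_i,y_j)$ in case (1) and $y=y_j$ in case (2). Let $\deg y$ be $h(N_i)+h(N_j)$ or $h(N_j)$ respectively; it tends to infinity by \eqref{eq:hN}. Suppose that the assertion fails, and pass to the limit along primes for which the number of zeros is at least $\varepsilon\deg y$.

Let $X$ be the smallest subvariety defined over $C(u)$ that contains the limit of $y$. Its ideal is $\partial$-stable by \eqref{eq:partial}. Over $\U$ we therefore have $X=YX_0$, where $Y$ is $(Y_i,Y_j)$ or $Y_j$, and $X_0$ is equidimensional and $G$-stable. Let $\mathfrak a$ be the ideal generated by $\ell_i,\ell_j$ in case (1), and by $\ell_j,\partial\ell_j,\dots,\partial^\mu\ell_j$ in case (2). At each zero outside $\Sigma$ that we are counting, these generators vanish on $y$.

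\textbf{Step I:} it suffices to prove that $\mathfrak a$ defines a subset of codimension at least $2$ in $X$. Let $R_a$ be the space of forms of degree $a$, or of bidegree $(a,a)$, on $X$ over $C(u)$. Let $\mathfrak a_a$ be the part of $R_a$ that lies in $\mathfrak a$. The codimension hypothesis gives $\dim R_a/\mathfrak a_a\ll a^{-2}\dim R_a$ as $a\to\infty$. Put
\[
R_a^{(M)}=\{Q\in R_a:\partial^bQ\in\mathfrak a_a\text{ for }0\leq b<M\}.
\]
By the Leibniz rule this is a $C(u)$-subspace, and $Q\mapsto\partial^MQ$ is a $C(u)$-linear map from $R_a^{(M)}$ to $R_a/\mathfrak a_a$, with kernel $R_a^{(M+1)}$. So $R_a^{(M)}$ contains some $Q\neq0$, for some $M\gg a^2$.

Fix $a$ and $Q$. For almost all $p$, $Q(y)$ is a nonzero rational function of height at most $a\deg y+O_a(1)$. By \eqref{eq:partial}, it vanishes to order at least $M$ at all but $O_a(1)$ of the zeros that we are counting. Their number is thus $O(\deg y/a)+O_a(1)$. For $a$ large this is less than $\varepsilon\deg y$, which is a contradiction.

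We now work over $\U$. In the coordinates given by $Y$, the form $\ell_j$ becomes the form $\ell_\cE$ attached to a $t$-dimensional subspace $\cE\subset(\U^n)^*$. For any $\cE$, the set $\{\ell_\cE=0\}$ contains no nonempty $G$-stable subset, by Lemma~\ref{lem:trans}(1). In particular it meets $X_0$ in pure codimension one.

\textbf{Step II:} the codimension in case (1). Consider the pairs $(\cE,\cE')$ for which $X_0\cap\{\ell_\cE=\ell_{\cE'}=0\}$ has a component $Z$ of codimension one. By semicontinuity they form a closed set, which is $G$-stable. If it is not empty, we may take $(\cE,\cE')$ fixed by a Borel subgroup. The stabilizers of $\cE$ and $\cE'$ in $G$ are then parabolic, hence connected. Each of them stabilizes $Z$, since $Z$ is a component of both divisors. These two groups generate $G$. This is clear if $G$ acts through $H\times H$. For a dual pair, they correspond to distinct maximal parabolic subgroups of $\SL_n$, as $t\neq n-t$. So $Z$ is $G$-stable, which is impossible.

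\textbf{Step III:} the codimension in case (2). We first claim that, for every $\cE$, the common zeros on $X_0$ of the forms $\chi_1\cdots\chi_b\,\ell_\cE$, with $0\leq b\leq\mu$ and $\chi_1,\dots,\chi_b\in\mathfrak h$, have codimension at least $2$. Otherwise, as in Step II, there is a component $Z$ of codimension one for some $\cE$ fixed by a Borel subgroup. Then $\ell_\cE$ is a highest weight vector, of weight $\epsilon_1+\dots+\epsilon_t$. By Lemma~\ref{lem:group}(1), this weight takes values at most $\mu$ on the simple coroots; the value $2$ occurs only for $\SO_{2t+1}$. Let $\chi$ be the lowering operator of a simple root. The forms $\ell_\cE,\chi\ell_\cE,\dots,\chi^\mu\ell_\cE$ span a module for the corresponding minimal parabolic subgroup, and $Z$ is a component of their zero set. So $Z$ is stable under all the minimal parabolic subgroups, hence under $H$. This is impossible, and the claim follows.

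Now let $Z$ be a component of $X\cap\{\ell_j=0\}$. It is not a component of the singular locus of $X$, since those come from $G$-stable subsets of $X_0$. So the local ring along $Z$ of the affine cone over $X$ is a discrete valuation ring. By the claim, the order $b$ of $\ell_j$ along $Z$ is at most $\mu$, because a derivation lowers the order by at most one. By \eqref{eq:star}, $\partial$ sends a uniformizer to a unit. Hence $\partial^b\ell_j$ does not vanish on $Z$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $x\notin\Sigma$, and put $\eta_j(x)=v_x((\wedge^t\pi_j)y_j)$. Then $0\leq\eta_j(x)\leq v_x(\ell_j(y_j))$, with equality on the right if $j$ is minimal. As $\hat A_j$ has maximal rank at $x$, we have $v_x(\wedge^t\hat\Phi_j)=p\,v_x(\wedge^t\Phi_{j+1})$. As $\wedge^t\hat\Phi_j$ is proportional to $y_j$, we have $v_x(\wedge^t\Phi_j)=v_x(\wedge^t\hat\Phi_j)+\eta_j(x)$. Going once around the cycle, we obtain
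\begin{equation}\label{eq:val}
v_x(\wedge^t\Phi_j)=-\frac1{q_0-1}\sum_{a=0}^{l_0-1}p^a\,\eta_{j+a}(x).
\end{equation}
For minimal $j$ we have $(\det\Phi_j)^{q_0-1}\in K$. So the image under $\det\rho_j$ of an inertia group at $x$ is the subgroup of $\F_{q_0}^*$ whose order is the denominator of \eqref{eq:val}.

Fix $\omega$, and choose $i=(k,\omega)$ with $a(i)$ maximal. By \eqref{eq:hN}, $h(N_j)\ll h(N_i)$ for all $j$. By Lemma~\ref{lem:mult}, $\ell_i(y_i)$ has $\gg h(N_i)$ distinct zeros. By Lemma~\ref{lem:gcd}, one of them, say $x\notin\Sigma$, satisfies $1\leq\eta_i(x)\leq\mu$ and $\eta_j(x)=0$ for all $j\neq i$. There is one possible exception: in case (U), for $j=i+l_0/2$, we can only require $\eta_j(x)\leq1$.

Thus $-v_x(\det\Phi_i)$ equals $1/(q_0-1)$, or possibly $2/(q_0-1)$ in case (O), or possibly $1/(\sqrt{q_0}-1)$ in case (U). In each case, the image of the inertia group under the determinant of $W_\omega$ contains $\Delta$. Its image under the determinant of $W_{\omega'}$ is trivial for $\omega'\neq\omega$. Letting $\omega$ vary proves the proposition.
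\end{proof}

\section{Proof of Proposition~\ref{prop:height}}\label{sec:height}

We fix $\omega$ and write $k$ for $(k,\omega)$. The row $L=L_\omega$ is the first row of $\Phi_0$, and $a(0)=\kappa$ if $\kappa>0$. The bound $h(L)\ll p^\kappa$ follows from \eqref{eq:hPhi}. It remains to prove the lower bound.

\textbullet\quad Suppose that $t\geq2$. For $0\leq k\leq l_0$, put $S_k=\Phi_k\ker L^{(p^{l_0-k})}$. Then
\[
S_{l_0}=\pi_0N_0\cap\{w_0=0\},\qquad S_k=\pi_k\hat A_kS_{k+1}^{(p)}.
\]
These spaces are defined over $K$ and have dimension $t-1$. By Lemmas~\ref{lem:recover}(1) and~\ref{lem:growth}, we have $1+h(S_k)\gg p(1+h(S_{k+1}))$. Hence
\[
q_0\bigl(1+h(S_{l_0})\bigr)\ll1+h(S_0)\ll q_0h(L)+p^\kappa .
\]
Since $p^\kappa\leq q_0/p$, this gives $h(L)\gg1+h(S_{l_0})$, which suffices if $\kappa=0$. If $\kappa>0$, then $t<t_0$. Lemma~\ref{lem:recover}(3) and \eqref{eq:hN} then give $1+h(S_{l_0})\gg h(N_0)\gg p^\kappa$.

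\textbullet\quad Suppose that $t=1$. Then $L$ is a scalar with $L^{q_0-1}\in K$. So $h(L)$ is the sum of the positive values of $v_x(L)$, and also the sum of the positive values of $-v_x(L)$.

If $\kappa=0$, then $L=\Phi_0$. Let $i$ be the last minimal index in $[0,l_0)$, so that $a(i)=l_0-i$. By Lemma~\ref{lem:mult} and \eqref{eq:hN}, $\sum_{x\notin\Sigma}\eta_i(x)\gg p^{l_0-i}$. By \eqref{eq:val}, $-v_x(L)\geq p^i\eta_i(x)/(q_0-1)$. Hence $h(L)\gg1$.

If $\kappa>0$, the vector $\Phi_0/L\in K^{t_0}$ spans $\pi_0N_0$ and has first coordinate $1$. By \eqref{eq:hN}, the total order of its poles is $\gg p^\kappa$. By Lemma~\ref{lem:mult}, the points of $\Sigma$ contribute $O(1)$ to this total. For $x\notin\Sigma$, Lemma~\ref{lem:mult} and \eqref{eq:val} give $v_x(\Phi_0)=O(1/p)$. So a pole of order $b\geq1$ at $x$ gives $v_x(L)\geq b/2$. Hence $h(L)\gg p^\kappa$.\qed

\section{Proof of Theorem~\ref{th:tame}}\label{sec:tame}

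Here $p>d$ is arbitrary. For each $k$ the sorted parameters satisfy $0<\alpha_1<\beta_1<\dots<\alpha_n<\beta_n=1$. By Lemma~\ref{lem:frob}(3), the columns of the square matrix $A_k$ solve \eqref{eq:system}. As in Lemma~\ref{lem:hat}, $A_k$ is invertible at every point of $\Fb\setminus\{0,1\}$. Put $B'=A_0A_1^{(p)}\cdots A_{l-1}^{(p^{l-1})}$. The solutions of $w=B'w^{(q)}$ form an $\F_q$-space $W'$ of dimension $n$, which contains $F_0$. They are integral and unramified over $\mathbb P^1\setminus\{0,1,\infty\}$, where $\mathbb P^1$ is now the $z$-line over $\Fb$. We examine the three remaining points.

\textbf{The point $0$.} In \eqref{eq:tilde}, the constant term is nonzero exactly when $px_J\in x_I+\Z$. The $x_I$ are the $\beta_j^{(k)}$ modulo $\Z$, so $\tilde A_k(0)$ is a monomial matrix. By Hensel's lemma, every $w\in W'$ satisfies $(z^{x_I}w_I)_I\in\Fb[[u]]^n$. Evaluation at $u=0$ identifies $W'\otimes_{\F_q}\Fb$ with $\Fb^{\,n}$. Hence the inertia is tame, and $u\mapsto\zeta u$ acts with eigenvalues $\zeta^{-d\beta_j}$.

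\textbf{The point $\infty$.} By Lemma~\ref{lem:frob}(3), $T_{k,J}(x)$ does not depend on $x\in I$. Letting $x$ tend to $x_I'$, we see that $z^{x_I'-px_J'}T_{k,J}(x_I)$ lies in $\F_p[u^{-1}]$, with nonzero constant term exactly when $px_J'\in x_I'+\Z$. The $x_I'$ are the $\alpha_i^{(k)}$. As before, $(z^{x_I'}w_I)_I\in\Fb[[u^{-1}]]^n$, the inertia is tame, and $u^{-1}\mapsto\zeta u^{-1}$ acts with eigenvalues $\zeta^{d\alpha_i}$.

\textbf{The point $1$.} We first show that $A_k(1)\one=0$. Fix $x=x_I$. For the sorted parameters of $\cP_{k+1}$, put $a_i=\lceil p\alpha_i^{(k+1)}-x\rceil$ and $b_i=\lceil p\beta_i^{(k+1)}-x\rceil$. The set $E=\Z\cap\bigcup_i[a_i,b_i)$ consists of the $m\in[0,p)$ with $\xi_{k+1}((m+x)/p)\neq0$, so $|E|\leq p-n\leq p-2$. The elements of $p\alpha_i^{(k+1)}+\Z$ that are at most $m+x$ are the $p\alpha_i^{(k+1)}+j$ with $j\leq m-a_i$, and similarly for $\bm\beta$. Hence, up to a constant factor,
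\[
U_k^*(m+x)\equiv\prod_{j\in E,\ j\neq m}(m-j)\bmod p\qquad(0\leq m<p).
\]
So the sum of the $I$-th row of $A_k(1)$ is a multiple of $\sum_{m\in\F_p}\prod_{j\in E}(m-j)$. This sum vanishes, because $|E|\leq p-2$.

Put $v=z-1$. The number $\lambda_k\one$ lies in $(0,1)\cap\frac1d\Z$. So there is an integer $n_k$ with $1\leq n_k\leq p-2$ and $n_k\equiv-\lambda_k\one\bmod p$. A nontrivial combination of the columns of $A_k$ vanishes at $1$ to order less than $p$. By \eqref{eq:system}, either this order is $0$ and the value lies in $\ker\lambda_k$, or the order is $n_k$ and the leading coefficient is a multiple of $\one$. It follows that $A_k(1)$ has kernel $\Fb\one$ and maps $\ker\lambda_{k+1}$ bijectively onto $\ker\lambda_k$. It also follows that
\[
A_k\one=c_kv^{n_k}(\one+O(v)),\qquad c_k\neq0 .
\]

Thus $B'(1)$ is bijective on $\ker\lambda_0$. By Hensel's lemma, $W'$ has a hyperplane of solutions in $\Fb[[v]]^n$. Since $n_k\leq p-2$, the map $w\mapsto c_k^{-1}v^{-n_k}A_kw^{(p)}$ is a contraction of $\one+v\Fb[[v]]^n$. The composite of these maps has a fixed point $w$. It satisfies $B'w^{(q)}=cv^Mw$, where $c\neq0$ and $0<M=\sum_{k<l}n_kp^k<q-1$. So $(cv^M)^{-1/(q-1)}w$ spans a line of $W'$ that is complementary to the hyperplane. The inertia at $1$ is therefore tame and generated by a pseudo-reflection, and all poles at $1$ have order less than $1$.

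\textbf{Conclusion.} By Grothendieck's theorem \cite[Expos\'e XIII, 2.12]{SGA}, the tame fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$ is topologically generated by inertia generators with $\gamma_\infty\gamma_1\gamma_0=1$. They can be chosen so that $\gamma_0$ multiplies $u$ by $\zeta$ and $\gamma_\infty$ multiplies $u^{-1}$ by $\zeta$. On $W'$, the operators $\gamma_\infty$ and $\gamma_0^{-1}$ then have the characteristic polynomials of $M_\alpha$ and $M_\beta$, which are coprime, and their difference has rank one. By Levelt's theorem \cite[Theorem 3.5]{BH}, whose proof is valid over any field, they generate an irreducible group and are simultaneously conjugate to $M_\alpha$ and $M_\beta$.

By irreducibility, the conjugates of $F_0$ span $W'$. So by \eqref{eq:field}, this group is the Galois group of $f$, and $\deg_pf$ is the size of the orbit of $F_0$. Since $F_0$ is a vector of power series in $z$, one of its conjugates spans the line fixed by $\gamma_0$.

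Finally, $\hgt_pf/\deg_pf$ is the average, over the conjugates of $f$, of the total order of their zeros, and also of their poles. Every conjugate vanishes to order at least $\min_i\alpha_i$ at $\infty$. Its only possible pole is at $1$, and has order less than $1$. This gives the two inequalities.\qed

\end{document}
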